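\documentclass[10pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Linear operators preserving Hurwitz stability\\ of real polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the linear operators that preserve the class of \emph{real} polynomials without zeroes in the open right half-plane. Apart from a sign and from operators of rank one, it is necessary and sufficient to test the operator on the polynomials $z^i(z^2+t)^j$ and $z^i(z+a)(z^2+t)^j$. For Hadamard multipliers two test polynomials suffice, which determines the idealizer of the semigroup of stable polynomials in every degree. We also obtain an analogue of the P\'olya--Schur theorem for the sequences that preserve stability in all degrees. The proofs rest on the fact that the quotient of the odd and even parts of a stable polynomial is an \textit{R}-function.
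\end{abstract}

\tableofcontents

\section*{Introduction}

A polynomial is Hurwitz stable, or stable, if its zeroes lie in the open left half-plane, and quasi-stable if they lie in the closed left half-plane. The characteristic polynomials of stability theory have real coefficients. This paper answers the following question: \emph{which linear operators take real quasi-stable polynomials to real quasi-stable polynomials?}

Questions of this kind go back to G.\,P\'olya and I.\,Schur~\cite{PS}, who described the diagonal operators that preserve reality of zeroes. For the general problem see the survey by T.\,Craven and G.\,Csordas~\cite{CC}. J.\,Borcea and P.\,Br\"and\'en~\cite{BB} solved it for the real line and for \emph{complex} polynomials with zeroes in a circular domain, and P.\,Br\"and\'en and M.\,Chasse~\cite{BC} studied the strip. The half-plane theorem of~\cite{BB} does not answer our question, because real polynomials admit many more preservers. For instance, multiplying the odd coefficients by a number $c\in(0,1)$ keeps every real stable polynomial stable. Yet this operation takes $(z+w)^2$ to a polynomial with the zeroes $w(-c\pm i\sqrt{1-c^2})$, and one of them is in the right half-plane when $\arg w$ is slightly less than $\pi/2$.

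The best known result specific to real polynomials is the theorem of J.\,Garloff and D.\,Wagner~\cite{GW}: the Hadamard (coefficientwise) product $g*p$ of real stable polynomials is stable. The factor $g$ need not be stable for this conclusion to hold for every stable $p$ of degree $n$. The polynomials $g$ of degree $n$ with positive coefficients for which it does hold form the \emph{idealizer} of the semigroup of stable polynomials. M.\,Kudra~\cite{Kudra} recently conjectured a description of the idealizer and proved it for $n\leqslant5$; see also~\cite{BBK}.

Our starting point is the one from which M.\,Tyaglov~\cite{Tyaglov} develops the theory of stable, self-interlacing and generalized Hurwitz polynomials. Write
\begin{equation*}
p(z)=p_0(z^2)+zp_1(z^2),\qquad \Phi(u)=\dfrac{p_1(u)}{p_0(u)}.
\end{equation*}
If $p$ is stable, then $\Phi$ is an \textit{R}-function with negative poles, so its partial fraction expansion has positive coefficients. We read this expansion as a statement of convexity: it places $p$ in a polyhedral cone of quasi-stable polynomials whose two-dimensional faces are very simple. In Section~\ref{section:elementary} we deduce that a linear operator need only be checked on polynomials having at most one zero off the imaginary axis.

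Section~\ref{section:operators} contains the solution of the general problem, Theorem~\ref{Th.main}. An operator of rank at least two preserves quasi-stability in degree at most $n$ if and only if, possibly after a change of sign, it takes all the polynomials
\begin{equation*}
z^i(z^2+t)^j,\qquad z^i(z+a)(z^2+t)^j,\qquad a,t>0,
\end{equation*}
of degree at most $n$ to quasi-stable polynomials with nonnegative coefficients.

In Section~\ref{section:multipliers} we turn to the diagonal operators $z^k\mapsto\gamma_kz^k$. Theorem~\ref{Th.idealizer} determines the idealizer for every $n$. As we understand it, the conjecture of~\cite{Kudra} is the equivalence of conditions $1)$ and $3)$ of that theorem. Condition $4)$ goes further and leaves only two polynomials to be tested. Theorem~\ref{Th.PS} is the counterpart of the P\'olya--Schur theorem, with the pair $(1+z)e^{z^2}$, $z(1+z)e^{z^2}$ in the place of $e^z$. Theorem~\ref{Th.zeroes} turns it into an explicit parametrization. The terms $\gamma_{2k}$ form an arbitrary classical multiplier sequence. The terms $\gamma_{2k+1}$ are then given, up to a common factor, by a free choice of one point between each zero of $\sum\gamma_{2k}u^k/k!$ and the next zero of its derivative.

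Several of our tools are borrowed. Even and odd parts and partial fractions also underlie the proof in~\cite{GW}. Lemma~\ref{Lemma.edge} is a form of the edge theorem of A.\,Bartlett, C.\,Hollot and H.\,Lin~\cite{BHL}. In Lemma~\ref{Lemma.one.zero} we use the fact that extreme points of a linear section of the set of real-rooted polynomials have few distinct zeroes. This device is taken from the work of C.\,Riener and R.\,Schabert~\cite{RiS}.

\section{Auxiliary definitions and theorems}\label{section:auxiliary}

We put $\Pi=\{z:\Re z>0\}$ and $\C_+=\{z:\Im z>0\}$. The space of real polynomials of degree at most $n$ is denoted by $\R_n[z]$, and $[\rho]$ is the integer part of $\rho$.

\subsection{Stable and quasi-stable polynomials}

It is convenient to count the zero polynomial as quasi-stable. A real quasi-stable polynomial is a constant multiple of a product of linear and quadratic factors with nonnegative coefficients, so its nonzero coefficients have one sign.

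\begin{definition}
We use the following classes.
\begin{itemize}
\item[] $\cQ$ consists of the quasi-stable polynomials with nonnegative coefficients.
\item[] $\cS_n$ consists of the stable polynomials of degree exactly $n$ with positive coefficients.
\item[] $\cP$ consists of $0$ and the polynomials with nonnegative coefficients and only real zeroes.
\item[] $\cL$ consists of $0$ and the complex polynomials without zeroes in $\C_+$.
\end{itemize}
By $\cQ_n$ and $\cP_n$ we denote the polynomials of degree at most $n$ in $\cQ$ and in $\cP$.
\end{definition}

Thus $h\in\cP$ if and only if $h(z^2)\in\cQ$. By the Hurwitz theorem on limits of zero-free analytic functions, $\cQ$, $\cP$ and $\cL$ are closed under limits of polynomials of bounded degree. Note also that a polynomial with nonnegative coefficients vanishes at the point $1$ only if it is identically zero.

\begin{lemma}\label{Lemma.topology}
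The set $\cS_n$ is connected. It is the interior of $\cQ_n$ in $\R_n[z]$, and it is dense in $\cQ_n$.
\end{lemma}
\begin{proof}
Moving all zeroes along segments to $-1$ shows that $\cS_n$ is connected. It is open by continuity of zeroes. Let $p\in\cQ_n\setminus\cS_n$ and $\delta>0$. If $\deg p<n$, then $p-\delta z^n\notin\cQ$, and if $p$ has a zero on the imaginary axis, then $p(z-\delta)\notin\cQ$. Hence $p$ is not an interior point. Finally, a nonzero $p\in\cQ_n$ is the limit of $p(z+\delta)(1+\delta z)^{n-\deg p}\in\cS_n$ as $\delta\to0$, and $0$ is the limit of $\delta(1+z)^n$.
\end{proof}

\subsection{Even and odd parts. Associated function}

A real rational function is an \textit{R}-function if it maps $\C_+$ to the lower half-plane. We need one half of the classical connection between such functions and stability.

\begin{theorem}[{\cite[Chapter XV]{Gantmacher}, \cite[Section 3.1]{Tyaglov}}]\label{Th.R}
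Let $p(z)=p_0(z^2)+zp_1(z^2)$ belong to $\cS_n$, and let $l=[n/2]$. Then $p_0$ has degree $l$, its zeroes $-\omega_1,\ldots,-\omega_l$ are negative and simple, and
\begin{equation}\label{partial.fractions}
\Phi(u)=\dfrac{p_1(u)}{p_0(u)}=\beta_0+\sum_{j=1}^l\dfrac{\beta_j}{u+\omega_j},\qquad\beta_1,\ldots,\beta_l>0.
\end{equation}
Here $\beta_0=0$ for even $n$, and $\beta_0>0$ for odd $n$.
\end{theorem}

\begin{lemma}\label{Lemma.pencil}
A polynomial $p(z)=p_0(z^2)+zp_1(z^2)$ with nonnegative coefficients belongs to $\cQ$ if and only if $p_0+\eta p_1\in\cL$ for every $\eta\in\C_+$.
\end{lemma}
\begin{proof}
Let $p\in\cS_n$ and $u,\eta\in\C_+$. Then $p_0(u)\neq0$ and $\Im\Phi(u)\leqslant0<\Im(-1/\eta)$, so $p_0(u)+\eta p_1(u)\neq0$. Lemma~\ref{Lemma.topology} extends the conclusion to all of $\cQ$.

Conversely, let $p\neq0$ satisfy the condition. For nonreal $\eta$ the polynomial $p_0+\eta p_1$ is not identically zero. Taking $\eta=\zeta$ and $u=\zeta^2$, we find that $p(\zeta)\neq0$ in the open first quadrant. The same holds in the fourth quadrant by conjugation, and $p>0$ on the positive half-axis.
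\end{proof}

\begin{corol}\label{Corol.quotient}
If $p\in\cQ$ and $p_1\neq0$, then $p_1\in\cP$, and $\Im(p_0/p_1)\geqslant0$ in $\C_+$.
\end{corol}
\begin{proof}
The real polynomial $p_1$ is the limit of $(p_0+\eta p_1)/\eta\in\cL$ as $\eta\to i\infty$, so its zeroes are real. By Lemma~\ref{Lemma.pencil}, the function $-p_0/p_1$ takes no value $\eta\in\C_+$ in $\C_+$.
\end{proof}

\subsection{Composition of polynomials}

Both parts of the next lemma are classical. For a polynomial or a power series $C(u)=\sum c_ku^k$ we put
\begin{equation*}
J_mC(u)=\sum_{k=0}^m\dfrac{m!}{(m-k)!}\,c_ku^k.
\end{equation*}

\begin{lemma}\label{Lemma.composition}
\begin{itemize}
\item[$1)$] If $\sum_{k=0}^m\binom mkc_ku^k\in\cL$ and $\sum h_ku^k\in\cP_m$, then $\sum c_kh_ku^k\in\cL$.
\item[$2)$] If $C\in\cL$, then $J_mC\in\cL$.
\end{itemize}
\end{lemma}
\begin{proof}
$1)$ Denote the two given polynomials by $C$ and $h$. We may assume that they are nonzero. Suppose first that both have degree $m$ and that the zeroes of $h$ are negative. Szeg\H o's composition theorem~\cite[Section 3.4]{RS} says that if the zeroes of $C$ lie in a circular region $K$, then every zero of $\sum c_kh_ku^k$ has the form $-\xi w$, where $h(\xi)=0$ and $w\in K$. We take the closed lower half-plane for $K$. In general, replace $C$ by $C(u)(1-i\delta u)^{m-\deg C}$ and $h$ by $h(u+\delta)(1+\delta u)^{m-\deg h}$, and let $\delta\to+0$.

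$2)$ If a nonconstant polynomial $P(v)$ has no zeroes in the open lower half-plane, then $\Im(P'/P)>0$ there. So $P'-\rho P$ has no zeroes there when $\Im\rho\leqslant0$. Factoring $C$, we see that $C(d/dv)\,v^m=v^mJ_mC(1/v)$ either has no zeroes in the open lower half-plane or vanishes identically.
\end{proof}

\subsection{Cones of quasi-stable polynomials}

\begin{lemma}[cf.~\cite{BHL}]\label{Lemma.edge}
Let $F_1,\ldots,F_r$ be polynomials such that $aF_i+bF_j\in\cQ$ for all $i,j$ and all $a,b\geqslant0$. Then every linear combination of $F_1,\ldots,F_r$ with nonnegative coefficients belongs to $\cQ$.
\end{lemma}
\begin{proof}
We may assume that no $F_i$ is zero. Let $\theta_i$ be the continuous branch of $\arg F_i$ in $\Pi$ with $\theta_i(1)=0$. By assumption, $F_i/F_j$ takes no negative value in $\Pi$. Hence $\theta_i-\theta_j$ never equals $\pm\pi$, and so $|\theta_i-\theta_j|<\pi$ in $\Pi$. For each $\zeta\in\Pi$, the numbers $F_1(\zeta),\ldots,F_r(\zeta)$ therefore lie in an open half-plane whose boundary passes through the origin. No nontrivial nonnegative combination of them vanishes.
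\end{proof}

\section{Elementary polynomials}\label{section:elementary}

\begin{definition}\label{def.elementary}
A polynomial is called \textit{elementary} if it has the form
\begin{equation}\label{elementary}
z^{\eps}(a+bz)\,h(z^2),\qquad \eps\in\{0,1\},\quad a,b\geqslant0,\quad h\in\cP.
\end{equation}
\end{definition}

Elementary polynomials belong to $\cQ$. They include $h(z^2)$ and $zh(z^2)$ for all $h\in\cP$. The following theorem is the basis of everything that follows.

\begin{theorem}\label{Th.reduction}
Let $T:\R_n[z]\to\R[z]$ be a linear operator that takes every elementary polynomial of degree at most $n$ to $\cQ$. Then $T(\cQ_n)\subset\cQ$.
\end{theorem}
\begin{proof}
By Lemma~\ref{Lemma.topology}, it suffices to show that $Tp\in\cQ$ for $p\in\cS_n$. In the notation of Theorem~\ref{Th.R}, put
\begin{equation*}
h_0(u)=p_0(u),\qquad h_j(u)=\dfrac{p_0(u)}{u+\omega_j},\quad j=1,\ldots,l,
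\end{equation*}
and let $E=p_0(z^2)$ and $O_j=zh_j(z^2)$. The expansion~\eqref{partial.fractions} means that
\begin{equation}\label{cone}
p=E+\sum_{j=0}^l\beta_jO_j.
\end{equation}
For even $n$ we have $\beta_0=0$, and the index $j=0$ is omitted. All the polynomials in~\eqref{cone} then have degree at most $n$. By Lemma~\ref{Lemma.edge}, it is enough to prove that $T$ takes every nonnegative combination of two of them to $\cQ$. Let $a,b\geqslant0$.

For $i\neq j$, the polynomial $ah_i+bh_j$ is the product of a common factor of $h_i$ and $h_j$, which lies in $\cP$, and a polynomial of degree at most one with nonnegative coefficients. Hence $ah_i+bh_j\in\cP$, and $aO_i+bO_j$ is elementary. The polynomial $aE+bO_0=(a+bz)p_0(z^2)$ is elementary as well.

It remains to consider
\begin{equation*}
aE+bO_j=(a\omega_j+bz+az^2)\,h_j(z^2),\qquad j\geqslant1.
\end{equation*}
This is a nonnegative combination of $h_j(z^2)$, $zh_j(z^2)$ and $z^2h_j(z^2)$. Every nonnegative combination of two of these three polynomials is elementary and has degree at most $2l\leqslant n$. One more application of Lemma~\ref{Lemma.edge} gives $T[aE+bO_j]\in\cQ$.
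\end{proof}

\section{Operators preserving quasi-stability}\label{section:operators}

\subsection{Reduction to one pair of imaginary zeroes}

In~\eqref{elementary} the polynomial $h$ is still arbitrary. We now show that it may be taken to have at most one distinct negative zero.

\begin{lemma}\label{Lemma.one.zero}
Let $U:\R_m[u]\to\R[z]$ be a linear operator such that $U[u^i(u+t)^j]\in\cQ$ whenever $i,j\geqslant0$, $i+j\leqslant m$ and $t>0$. Then $U(\cP_m)\subset\cQ$.
\end{lemma}
\begin{proof}
The polynomials $U_k=U[u^k]$ belong to $\cQ$. So for $h\in\cP_m$ the coefficients of $Uh$ are nonnegative, and $(Uh)(1)>0$ unless $Uh=0$. The set $\Delta=\{h\in\cP_m:h(1)=1\}$ is compact. Put
\begin{equation*}
Z=\{\zeta\in\Pi:\ (Uh)(\zeta)=0\ \text{for some}\ h\in\Delta\ \text{with}\ Uh\neq0\}.
\end{equation*}
We must show that $Z$ is empty. Since $1\notin Z$ and $\Pi$ is connected, it suffices to prove that $Z$ is both open and closed in $\Pi$.

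\vspace{2mm}

\textit{The set $Z$ is open.} Let $\zeta\in Z$, and consider the compact set $X=\{h\in\Delta:(Uh)(\zeta)=0\}$. Among the points of $X$ at which $(Uh)(1)$ is maximal, choose a point $h$ of maximal Euclidean norm. Then $Uh\neq0$, and $h$ is not the midpoint of two distinct points of $X$.

Since $Uh\notin\cQ$, the polynomial $h$ is not a multiple of any $u^i(u+t)^j$. So $h=gr$, where $g\in\cP$ and $r$ is a monic quadratic with two distinct negative zeroes. Let $V$ be the two-dimensional space of polynomials $\rho\in\R_2[u]$ with $\rho(1)=0$. For all small $\rho\in V$ we have $g\,(r+\rho)\in\Delta$. The real linear map
\begin{equation*}
V\longrightarrow\C,\qquad\rho\longmapsto U[g\rho](\zeta),
\end{equation*}
is injective, for otherwise $h\pm g\rho\in X$ with some small $\rho\neq0$. Hence this map is bijective, and it remains so when $\zeta$ is replaced by a nearby point $\zeta'$. Thus the equation $U[g\rho](\zeta')=-(Uh)(\zeta')$ has a solution $\rho\in V$, which tends to $0$ as $\zeta'\to\zeta$. For $\zeta'$ close to $\zeta$ we have $h+g\rho\in\Delta$ and $U[h+g\rho]\neq0$. Consequently, $\zeta'\in Z$.

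\vspace{2mm}

\textit{The set $Z$ is closed in $\Pi$.} Let $\zeta_s\to\zeta\in\Pi$, and let $h^{(s)}=\sum h^{(s)}_ku^k\in\Delta$ satisfy $Uh^{(s)}\neq0$ and $(Uh^{(s)})(\zeta_s)=0$. We may assume that $h^{(s)}\to h=\sum h_ku^k\in\Delta$. If $Uh\neq0$, then $\zeta\in Z$. We show that the case $Uh=0$ cannot occur.

Suppose that $Uh=0$, that is, $h_i=0$ whenever $U_i\neq0$. Choose $k$ with $h_k>0$, so that $U_k=0$. Let $\mu$ be the largest index less than $k$ with $U_\mu\neq0$, and let $\nu$ be the smallest index greater than $k$ with $U_\nu\neq0$. At least one of these indices exists. If the other does not, the terms involving it are to be omitted below. We have $h^{(s)}_\mu\to0$ and $h^{(s)}_\nu\to0$, while $h^{(s)}_k\to h_k>0$.

By Newton's inequalities, the coefficients of a polynomial in $\cP$ form a log-concave sequence without internal zeroes. Hence, for large $s$,
\begin{equation*}
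h^{(s)}_i\leqslant h^{(s)}_\nu\left(h^{(s)}_\nu\big/h^{(s)}_k\right)^{\frac{i-\nu}{\nu-k}}\quad(i>\nu),\qquad
h^{(s)}_i\leqslant h^{(s)}_\mu\left(h^{(s)}_\mu\big/h^{(s)}_k\right)^{\frac{\mu-i}{k-\mu}}\quad(i<\mu).
\end{equation*}
It follows that
\begin{equation*}
Uh^{(s)}=h^{(s)}_\mu\bigl(U_\mu+o(1)\bigr)+h^{(s)}_\nu\bigl(U_\nu+o(1)\bigr),
\end{equation*}
and $h^{(s)}_\mu+h^{(s)}_\nu>0$ because $Uh^{(s)}\neq0$. Divide by $h^{(s)}_\mu+h^{(s)}_\nu$ and pass to a subsequence. The limit is a nonzero polynomial $F=cU_\mu+(1-c)U_\nu$, $0\leqslant c\leqslant1$, with $F(\zeta)=0$. On the other hand, $U_\mu,U_\nu\in\cQ$, and
\begin{equation*}
t^{\nu-\mu}U_\mu+U_\nu=U[u^\mu(u+t)^{\nu-\mu}]\in\cQ\qquad\text{for all}\quad t>0.
\end{equation*}
So $F\in\cQ$, a contradiction.
\end{proof}

\subsection{General theory}

\begin{definition}
The \textit{test polynomials} are
\begin{equation}\label{tests}
z^i(z^2+t)^j\qquad\text{and}\qquad z^i(z+a)(z^2+t)^j,
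\end{equation}
where $i,j\geqslant0$ are integers and $a,t>0$.
\end{definition}

We can now prove the main theorem of the paper.

\begin{theorem}\label{Th.main}
Let $n\geqslant1$. A linear operator $T:\R_n[z]\to\R[z]$ takes quasi-stable polynomials to quasi-stable polynomials if and only if one of the following conditions holds:
\begin{itemize}
\item[$1)$] $Tp=\lambda(p)F$, where $\lambda$ is a real linear functional and $F$ is a real quasi-stable polynomial;
\item[$2)$] one of the operators $T$ and $-T$ takes all test polynomials of degree at most $n$ to $\cQ$.
\end{itemize}
\end{theorem}
\begin{proof}
\textit{Sufficiency}. Condition $1)$ is clearly sufficient. Let $2)$ hold, say for $T$. Fix $\eps\in\{0,1\}$ and $a,b\geqslant0$, not both zero, such that $z^\eps(a+bz)$ has degree at most $n$. Let $m$ be the largest integer for which $z^{2m+\eps}(a+bz)$ has degree at most $n$, and define
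\begin{equation*}
Uh=T[z^\eps(a+bz)h(z^2)],\qquad h\in\R_m[u].
\end{equation*}
For $i+j\leqslant m$, the polynomial $z^{2i+\eps}(a+bz)(z^2+t)^j$ is a positive multiple of a test polynomial of degree at most $n$. So $U$ satisfies the assumption of Lemma~\ref{Lemma.one.zero}, and $U(\cP_m)\subset\cQ$. Thus $T$ takes all elementary polynomials of degree at most $n$ to $\cQ$, and $T(\cQ_n)\subset\cQ$ by Theorem~\ref{Th.reduction}. Every real quasi-stable polynomial of degree at most $n$ lies in $\cQ_n$ or in $-\cQ_n$.

\vspace{2mm}

\textit{Necessity}. Let $T$ preserve quasi-stability, and put $\lambda(p)=(Tp)(1)$. If $\lambda\geqslant0$ on $\cQ_n$, then $T(\cQ_n)\subset\cQ$. If $\lambda\leqslant0$ on $\cQ_n$, then $-T(\cQ_n)\subset\cQ$. In both cases $2)$ holds.

Otherwise, by Lemma~\ref{Lemma.topology}, $\lambda$ takes both signs on the connected open set $\cS_n$. So the hyperplane $\ker\lambda$ meets $\cS_n$ in a nonempty relatively open set. For $p$ in this set, $Tp$ is quasi-stable and vanishes at the point $1$, so $Tp=0$. Hence $T$ vanishes on $\ker\lambda$, that is, $Tp=\lambda(p)F$. Choosing $p\in\cQ_n$ with $\lambda(p)\neq0$, we see that $F$ is quasi-stable.
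\end{proof}

\begin{corol}
A linear operator $T:\R[z]\to\R[z]$ of rank at least two preserves quasi-stability if and only if one of the operators $T$ and $-T$ takes all test polynomials to $\cQ$.
\end{corol}
\begin{proof}
For large $n$, the restriction of $T$ to $\R_n[z]$ has rank at least two. Apply Theorem~\ref{Th.main} to these restrictions. The sign is the same for all of them, since it is the sign of any fixed nonzero image $T[z^k]$.
\end{proof}

For surjective operators, the same tests decide whether stability in the strict sense is preserved.

\begin{corol}\label{Corol.strict}
Let a linear operator $T$ map $\R_n[z]$ onto $\R_N[z]$. The following conditions are equivalent:
\begin{itemize}
\item[$1)$] $T(\cS_n)\subset\cS_N$;
\item[$2)$] $T(\cQ_n)\subset\cQ_N$;
\item[$3)$] $T$ takes all test polynomials of degree at most $n$ to $\cQ$.
\end{itemize}
\end{corol}
\begin{proof}
The operator $T$ is continuous and open, so $1)$ and $2)$ are equivalent by Lemma~\ref{Lemma.topology}. The implication $3)\Longrightarrow2)$ was obtained in the proof of Theorem~\ref{Th.main}, and its converse is trivial.
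\end{proof}

\begin{remark}
The substitution $f(w)\mapsto(1-z)^nf\bigl(\frac{1+z}{1-z}\bigr)$ identifies the real polynomials of degree $n$ having all zeroes in the closed unit disk with the nonzero quasi-stable polynomials in $\R_n[z]$. So Theorem~\ref{Th.main} also solves the corresponding problem for real polynomials and the unit disk. There the test polynomials are
\begin{equation*}
(w-1)^i(w+1)^k(w^2-2cw+1)^j(w-s)^\eps,\qquad i+k+2j+\eps=n,
\end{equation*}
with $\eps\in\{0,1\}$ and $-1<c,s<1$.
\end{remark}

\section{Hadamard multipliers}\label{section:multipliers}

For a finite or infinite sequence $\gamma=(\gamma_k)$ we put
\begin{equation*}
T_\gamma\Bigl[\sum c_kz^k\Bigr]=\sum\gamma_kc_kz^k.
\end{equation*}
Thus $T_\gamma p=g*p$ for $g(z)=\sum\gamma_kz^k$. If $T_\gamma$ preserves quasi-stability and has rank at least two, then by Theorem~\ref{Th.main} its nonzero multipliers have one sign. We therefore assume that $\gamma_k\geqslant0$.

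\subsection{Polynomials of a fixed degree. The idealizer}

For a diagonal operator, a single polynomial controls a whole family of elementary ones.

\begin{lemma}\label{Lemma.single}
Let $\eps\in\{0,1\}$, and let $T_\gamma[z^\eps(1+z)(1+z^2)^m]\in\cQ$. Then
\begin{equation*}
T_\gamma[z^\eps(a+bz)h(z^2)]\in\cQ\qquad\text{for all}\quad a,b\geqslant0,\quad h\in\cP_m.
\end{equation*}
\end{lemma}
\begin{proof}
Passing to the sequence $(\gamma_{k+1})$ if necessary, we may assume that $\eps=0$. By Lemma~\ref{Lemma.pencil},
\begin{equation*}
\sum_{k=0}^m\binom mk(\gamma_{2k}+\eta\gamma_{2k+1})u^k\in\cL\qquad\text{for all}\quad\eta\in\C_+.
\end{equation*}
Let $h(u)=\sum h_ku^k$, and put $X=\sum\gamma_{2k}h_ku^k$ and $Y=\sum\gamma_{2k+1}h_ku^k$. Part $1)$ of Lemma~\ref{Lemma.composition} gives $X+\eta Y\in\cL$ for all $\eta\in\C_+$. Hence $aX+\eta bY\in\cL$ for $a,b>0$ and $\eta\in\C_+$. By Lemma~\ref{Lemma.pencil}, the polynomial $aX(z^2)+bzY(z^2)=T_\gamma[(a+bz)h(z^2)]$ belongs to $\cQ$. The case $ab=0$ follows by continuity.
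\end{proof}

\begin{theorem}\label{Th.idealizer}
Let $n\geqslant2$, and let $g(z)=\gamma_0+\gamma_1z+\dots+\gamma_nz^n$ have positive coefficients. Put $m_0=[(n-1)/2]$ and $m_1=[(n-2)/2]$. The following conditions are equivalent:
\begin{itemize}
\item[$1)$] $g*p$ is stable for every real stable polynomial $p$ of degree $n$;
\item[$2)$] $g*p$ is quasi-stable for every real quasi-stable polynomial $p$ of degree at most $n$;
\item[$3)$] $g*[z^i(1+z)^\eps(1+z^2)^j]$ is quasi-stable whenever $i,j\geqslant0$, $\eps\in\{0,1\}$ and $i+\eps+2j\leqslant n$;
\item[$4)$] the two polynomials
\begin{equation}\label{two.tests}
G_0(z)=\sum_{k=0}^{2m_0+1}\binom{m_0}{[k/2]}\gamma_kz^k,\qquad
G_1(z)=\sum_{k=0}^{2m_1+1}\binom{m_1}{[k/2]}\gamma_{k+1}z^k
\end{equation}
are quasi-stable.
\end{itemize}
\end{theorem}
\begin{proof}
The operator $T_\gamma$ is an automorphism of $\R_n[z]$, so $1)$ and $2)$ are equivalent by Corollary~\ref{Corol.strict}. Clearly, $2)$ implies $3)$. Also $3)$ implies $4)$, because
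\begin{equation*}
z^\eps G_\eps(z)=T_\gamma[z^\eps(1+z)(1+z^2)^{m_\eps}],\qquad\eps=0,1.
\end{equation*}

Let $4)$ hold. By Theorem~\ref{Th.reduction}, to obtain $2)$ it suffices to show that $T_\gamma$ takes the elementary polynomials of degree at most $n$ to $\cQ$. Lemma~\ref{Lemma.single} gives this for all polynomials~\eqref{elementary} with $h\in\cP_{m_\eps}$. These include every polynomial~\eqref{elementary} of degree at most $n$ with $b>0$. Taking $\eps=a=0$, we see that they include every $zh(z^2)$ of degree at most $n$. They also include $h(z^2)$ for $\deg h\leqslant m_0$. The only remaining case is that of $h(z^2)$ with $n=2l$ and $\deg h=l$.

In this case $m_0=m_1=l-1$. Write $h(u)=(u+t)f(u)$ with $t\geqslant0$ and $f\in\cP_{l-1}$, and define the polynomials $X$, $Y$, $W$ by
\begin{equation*}
X(z^2)=T_\gamma[f(z^2)],\qquad zY(z^2)=T_\gamma[zf(z^2)],\qquad W(z^2)=T_\gamma[z^2f(z^2)].
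\end{equation*}
Here $Y\neq0$, since all $\gamma_k$ are positive. By Lemma~\ref{Lemma.single}, both $X(z^2)+zY(z^2)$ and $W(z^2)+zY(z^2)$ belong to $\cQ$. Corollary~\ref{Corol.quotient} shows that $Y\in\cP$ and that $(tX+W)/Y$ has nonnegative imaginary part in $\C_+$. By the open mapping theorem, this quotient is either constant or free of zeroes in $\C_+$. In both cases $tX+W\in\cP$, so $T_\gamma[h(z^2)]=(tX+W)(z^2)\in\cQ$.
\end{proof}

\begin{remark}
For $n=3$, condition $4)$ reads $\gamma_1\gamma_2\geqslant\gamma_0\gamma_3$. For $n=4$ one adds the inequality $\gamma_2\gamma_3\geqslant\gamma_1\gamma_4$, so in general neither polynomial in~\eqref{two.tests} can be omitted. For $n=6$, the condition is that the polynomial
\begin{equation*}
\gamma_0+\gamma_1z+2\gamma_2z^2+2\gamma_3z^3+\gamma_4z^4+\gamma_5z^5
\end{equation*}
is quasi-stable and remains so when every $\gamma_k$ is replaced by $\gamma_{k+1}$. By~\cite[Section 3.2]{Tyaglov}, in every degree condition $4)$ is equivalent to total nonnegativity of the infinite Hurwitz matrices of $G_0$ and $G_1$.
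\end{remark}

A real polynomial of degree $n$ is called self-interlacing of type~I if its zeroes satisfy $0<\lambda_1<-\lambda_2<\dots<(-1)^{n-1}\lambda_n$. By~\cite[Section 4.2]{Tyaglov}, $p$ has this property if and only if $p_0(-z^2)-zp_1(-z^2)$ is stable. This correspondence only changes the signs of some coefficients, so it commutes with $T_\gamma$. We obtain the following consequence.

\begin{corol}
In the setting of Theorem~\ref{Th.idealizer}, the operator $p\mapsto g*p$ preserves the class of self-interlacing polynomials of type~I of degree $n$ if and only if $G_0$ and $G_1$ are quasi-stable.
\end{corol}

\subsection{Polynomials of all degrees}

Denote by $\overline{\cQ}$ the class of entire functions that are locally uniform limits of polynomials in $\cQ$. With an infinite sequence $\gamma$ we associate the power series
\begin{equation}\label{AB}
A(u)=\sum_{k=0}^\infty\gamma_{2k}\dfrac{u^k}{k!},\qquad B(u)=\sum_{k=0}^\infty\gamma_{2k+1}\dfrac{u^k}{k!}.
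\end{equation}
Formally,
\begin{equation*}
T_\gamma[(1+z)e^{z^2}]=A(z^2)+zB(z^2),\qquad T_\gamma[z(1+z)e^{z^2}]=z\bigl(B(z^2)+zA'(z^2)\bigr).
\end{equation*}

\begin{theorem}\label{Th.PS}
Let $\gamma_k\geqslant0$ for $k=0,1,\ldots$ The following conditions are equivalent:
\begin{itemize}
\item[$1)$] $T_\gamma$ takes every real quasi-stable polynomial to a quasi-stable polynomial;
\item[$2)$] $T_\gamma[z^\eps(1+z)(1+z^2)^m]\in\cQ$ for $\eps=0,1$ and all $m\geqslant0$;
\item[$3)$] the series~\eqref{AB} represent entire functions, and the functions
\begin{equation*}
A(z^2)+zB(z^2)\qquad\text{and}\qquad B(z^2)+zA'(z^2)
\end{equation*}
belong to $\overline{\cQ}$.
\end{itemize}
If these conditions hold and all $\gamma_k$ are positive, then $T_\gamma$ takes real stable polynomials to stable polynomials.
\end{theorem}
\begin{proof}
$1)\Longrightarrow3)$. Applying $T_\gamma$ to $(1+z^2)^m$ and $z(1+z^2)^m$, we find that $J_mA$ and $J_mB$ belong to $\cP$ for all $m$. By the P\'olya--Schur theorem~\cite{PS}, a power series with this property converges in the whole plane. The polynomials
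\begin{equation*}
z^{-\eps}\,T_\gamma[z^\eps(1+z)(1+z^2/m)^m],\qquad\eps=0,1,
\end{equation*}
belong to $\cQ$. The numbers $\binom mkm^{-k}$ do not exceed $1/k!$ and tend to $1/k!$ as $m\to\infty$. So these polynomials converge locally uniformly to the two functions in $3)$.

$3)\Longrightarrow2)$. For $p(z)=p_0(z^2)+zp_1(z^2)$ put $\widehat p(z)=(J_mp_0)(z^2)+z(J_mp_1)(z^2)$. If $p\in\cQ$, then $\widehat p\in\cQ_{2m+1}$ by Lemma~\ref{Lemma.pencil} and part $2)$ of Lemma~\ref{Lemma.composition}. The polynomial $\widehat p$ depends continuously on the first $2m+2$ Taylor coefficients of $p$, so the same is true for $p\in\overline{\cQ}$. For the two functions in $3)$, $\widehat p$ equals $z^{-\eps}T_\gamma[z^\eps(1+z)(1+z^2)^m]$ with $\eps=0$ and $\eps=1$, respectively.

$2)\Longrightarrow1)$. By Lemma~\ref{Lemma.single}, $T_\gamma$ takes all elementary polynomials to $\cQ$. It remains to apply Theorem~\ref{Th.reduction}.

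The last assertion follows from Corollary~\ref{Corol.strict}.
\end{proof}

To make condition $3)$ explicit we need the structure of $\overline{\cQ}$. It is known (see~\cite{Levin,Dyachenko}), and we include a proof for completeness. In the products below we allow $x_j=\infty$, in which case the factor $1+u/x_j$ equals $1$.

\begin{lemma}\label{Lemma.entire}
Let $X$ and $Y$ be real entire functions with $X(0)>0$ and $Y(0)>0$. Then $X(z^2)+zY(z^2)\in\overline{\cQ}$ if and only if
\begin{equation}\label{XY}
X(u)=X(0)e^{\alpha u}\prod_{j=1}^\infty\Bigl(1+\dfrac u{x_j}\Bigr),\qquad
Y(u)=Y(0)e^{\alpha u}\prod_{j=1}^\infty\Bigl(1+\dfrac u{y_j}\Bigr),
\end{equation}
where $\alpha\geqslant0$, $\ 0<x_1\leqslant y_1\leqslant x_2\leqslant y_2\leqslant\ldots\leqslant\infty$, and $\sum1/x_j<\infty$.
\end{lemma}
\begin{proof}
Let~\eqref{XY} hold. Form the polynomials $X_N$ and $Y_N$ by keeping $N$ factors in each product and replacing $e^{\alpha u}$ by $(1+\alpha u/N)^N$. For $u\in\C_+$, the argument of $X_N(u)/Y_N(u)$ is the sum of the angles under which the intervals $(-y_j,-x_j)$, $j\leqslant N$, are seen from $u$. These intervals are disjoint, so the sum lies in $[0,\pi)$. Hence $X_N+\eta Y_N\in\cL$ for $\eta\in\C_+$, and $X_N(z^2)+zY_N(z^2)\in\cQ$ by Lemma~\ref{Lemma.pencil}. Now let $N\to\infty$.

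Conversely, let $X(z^2)+zY(z^2)$ be the limit of polynomials $p^{(s)}\in\cQ$. By Lemma~\ref{Lemma.topology}, we may take them stable and of positive degree. By~\eqref{partial.fractions}, the zeroes of their even and odd parts interlace. That is, these parts are positive multiples of $\prod_j(1+\xi^{(s)}_ju)$ and $\prod_j(1+\tau^{(s)}_ju)$, where
\begin{equation*}
\xi^{(s)}_1\geqslant\tau^{(s)}_1\geqslant\xi^{(s)}_2\geqslant\tau^{(s)}_2\geqslant\ldots\geqslant0
\end{equation*}
and only finitely many terms are nonzero. The sums $\sum_j\xi^{(s)}_j$ converge to $X'(0)/X(0)$, so $\xi^{(s)}_j\leqslant M/j$ with a constant $M$. Passing to a subsequence, assume that $\xi^{(s)}_j\to\xi_j$ and $\tau^{(s)}_j\to\tau_j$ for each $j$. Then $\sum\xi_j<\infty$ by Fatou's lemma. The products $\prod_j(1+\xi^{(s)}_ju)e^{-\xi^{(s)}_ju}$ converge to $\prod_j(1+\xi_ju)e^{-\xi_ju}$, because their tails are controlled by $\sum M^2/j^2$. The same holds for the $\tau^{(s)}_j$. This gives~\eqref{XY} with $x_j=1/\xi_j$ and $y_j=1/\tau_j$, except that the two exponents are
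\begin{equation*}
\lim_{s\to\infty}\sum_j\xi^{(s)}_j-\sum_j\xi_j\geqslant0\qquad\text{and}\qquad\lim_{s\to\infty}\sum_j\tau^{(s)}_j-\sum_j\tau_j.
\end{equation*}
They are equal, since $0\leqslant\sum_{j>N}(\xi^{(s)}_j-\tau^{(s)}_j)\leqslant\xi^{(s)}_{N+1}\leqslant M/N$ uniformly in $s$.
\end{proof}

\begin{theorem}\label{Th.zeroes}
Let $\gamma_k\geqslant0$ for all $k$, and let $\gamma_0\gamma_1\gamma_2>0$. The operator $T_\gamma$ preserves quasi-stability of real polynomials if and only if
\begin{equation}\label{AB.products}
A(u)=\gamma_0e^{\alpha u}\prod_{j=1}^\infty\Bigl(1+\dfrac u{a_j}\Bigr),\qquad
B(u)=\gamma_1e^{\alpha u}\prod_{j=1}^\infty\Bigl(1+\dfrac u{b_j}\Bigr),
\end{equation}
where $\alpha\geqslant0$, $\ 0<a_1\leqslant a_2\leqslant\ldots\leqslant\infty$, $\ \sum1/a_j<\infty$, and
\begin{equation}\label{box}
a_j\leqslant b_j\leqslant a'_j,\qquad j=1,2,\ldots
\end{equation}
Here $a'_1\leqslant a'_2\leqslant\ldots$ are the absolute values of the zeroes of $A'$, counting multiplicities. If there are finitely many of them, the sequence is continued by $\infty$.
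\end{theorem}
\begin{proof}
First let $A$ be any function of the form~\eqref{AB.products} with $A'(0)=\gamma_2>0$. It is a locally uniform limit of nonzero polynomials $A_N\in\cP$. We have $\Im(A_N'/A_N)\leqslant0$ in $\C_+$, so $A_N(z^2)+zA_N'(z^2)\in\cQ$ by Lemma~\ref{Lemma.pencil}. Hence $A(z^2)+zA'(z^2)\in\overline{\cQ}$, and Lemma~\ref{Lemma.entire} gives
\begin{equation}\label{Aprime}
A'(u)=\gamma_2e^{\alpha u}\prod_{j=1}^\infty\Bigl(1+\dfrac u{a'_j}\Bigr),\qquad a_j\leqslant a'_j\leqslant a_{j+1}.
\end{equation}

Now apply Lemma~\ref{Lemma.entire} to the pairs $(A,B)$ and $(B,A')$. It shows that condition $3)$ of Theorem~\ref{Th.PS} is equivalent to~\eqref{AB.products} together with the inequalities
\begin{equation*}
a_j\leqslant b_j\leqslant a_{j+1},\qquad b_j\leqslant a'_j\leqslant b_{j+1},\qquad j=1,2,\ldots
\end{equation*}
These inequalities contain~\eqref{box}. Conversely, \eqref{box} and~\eqref{Aprime} give $a_j\leqslant b_j\leqslant a'_j\leqslant a_{j+1}\leqslant b_{j+1}$.
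\end{proof}

\begin{remark}
Take $\gamma_{2k}=k+1$ and $\gamma_{2k+1}=c\,(k+b)$ with $b,c>0$. Then $A=(1+u)e^u$, $A'=(2+u)e^u$ and $B=c\,(b+u)e^u$. So $T_\gamma$ preserves stability of real polynomials if and only if $1\leqslant b\leqslant2$. The choice $b=3/2$, $c=1$ gives the classical multiplier sequence $\gamma_k=(k+2)/2$.
\end{remark}

\end{document}
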